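\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}^{d-1}}
\newcommand{\cen}{\mathrm{cen}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title[Traces of censored and reflected stable processes]{The surface term in the traces of censored and reflected stable processes on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the second term in the small time expansion of the heat trace of the censored and the reflected $\alpha$-stable processes (the regional fractional Laplacians) on an arbitrary bounded Lipschitz domain, for $1\le\alpha<2$. It is proportional to the area of the boundary, and it carries a logarithm when $\alpha=1$. For $1<\alpha<2$ we also obtain two terms for the sums of eigenvalues. The coefficient for the censored process changes sign as $\alpha$ varies. Consequently Berezin's inequality fails on every such domain when $\alpha$ is close to $1$, and in each dimension there is an order $\alpha$ for which the surface term vanishes on all domains.
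\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Fix $d\ge2$ and $0<\alpha<2$. The isotropic $\alpha$-stable process in $\Rd$ has generator $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$. Its transition density and its L\'evy density are
\[
p_t(x)=\frac1{(2\pi)^{d}}\int_{\Rd}e^{ix\cdot\xi-t|\xi|^\alpha}\,d\xi,
\qquad
\nu(x)=\frac{\alpha2^{\alpha-1}\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\Gamma(1-\frac\alpha2)}\,|x|^{-d-\alpha}.
\]
One way to confine the process to an open set $D$ is to kill it when it leaves. Another is to suppress the jumps that lead out of $D$. The second procedure corresponds to the regional form
\[
\cE_D(u)=\frac12\int_D\int_D|u(x)-u(y)|^2\,\nu(x-y)\,dx\,dy .
\]
This form has two natural domains. The larger one is
\[
\cF^{\rf}(D)=\{u\in L^2(D):\cE_D(u)<\infty\}.
\]
The smaller one, $\cF^{\cen}(D)$, is the closure of $C_c^\infty(D)$ in the norm $(\cE_D(u)+\|u\|_2^2)^{1/2}$. They define the \emph{reflected} and the \emph{censored} stable process of Bogdan, Burdzy and Chen \cite{BBC}. On a bounded Lipschitz domain the two spaces agree when $\alpha\le1$. When $\alpha>1$ they differ, and the censored process reaches $\partial D$ in finite time and dies there \cite{BBC}. In that range the two processes are nonlocal counterparts of the Neumann and the Dirichlet problem.

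Let $\sharp$ stand for either $\cen$ or $\rf$. We write $T_t=T_t^{D,\sharp}$ for the semigroup of $(\cE_D,\cF^\sharp(D))$ and $q_D^\sharp(t,x,y)$ for its kernel. If $D$ is bounded and Lipschitz, the kernel is bounded and continuous for each $t>0$. The form then has eigenvalues $0\le\lambda^\sharp_1\le\lambda^\sharp_2\le\dots$, and the trace is
\[
Z^\sharp_D(t)=\int_Dq^\sharp_D(t,x,x)\,dx=\sum_{j\ge1}e^{-t\lambda_j^\sharp}.
\]

For the \emph{killed} process the trace is well understood. Its leading term is $C_1|D|t^{-d/\alpha}$, where
\[
C_1=p_1(0),
\]
by Blumenthal and Getoor \cite{BG}. Its second term is a negative multiple of $\cH(\partial D)\,t^{(1-d)/\alpha}$, where $\cH$ is Hausdorff measure. This was proved by Ba\~nuelos and Kulczycki \cite{BK} for $C^{1,1}$ domains, and by Ba\~nuelos, Kulczycki and Siudeja \cite{BKS} for Lipschitz domains. Brown \cite{B} had earlier treated the Laplacian on Lipschitz domains. Other killed L\'evy processes are studied in \cite{PS,BS}. Two-term formulas for sums of eigenvalues are stronger than those for the trace. They are due to Frank and Geisinger \cite{FG} for the killed stable process on $C^{1,\beta}$ domains, and to Frank and Larson \cite{FL} for the Dirichlet Laplacian on Lipschitz domains.

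For the reflected and censored processes, two-sided heat kernel estimates were obtained in \cite{CK} and \cite{CKS}. These hold up to constant factors, so they cannot detect a second term. To our knowledge the second term has not been determined for any $\alpha\in[1,2)$, even on a ball.

The arguments for killed processes rely on two properties that are lost here. The kernel $q_D^\sharp$ cannot be compared with that of a smaller or larger set by inclusion. Also, at distance $\delta$ from the boundary it differs from the free kernel by an amount of order $\delta^{-\alpha}$, where killing gives $O(\delta^{-d-\alpha})$. This slow decay is what makes $\alpha=1$ critical.

Let $H=\{x\in\Rd:x_d>0\}$ and $e_d=(0,\dots,0,1)$.

\begin{theorem}\label{main}
Let $D\subset\Rd$, $d\ge2$, be a bounded Lipschitz domain and let $\sharp\in\{\cen,\rf\}$. If $1<\alpha<2$, then as $t\to0$,
\begin{equation}\label{main1}
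t^{d/\alpha}Z_D^\sharp(t)=C_1|D|+C_2^\sharp\,\cH(\partial D)\,t^{1/\alpha}+o(t^{1/\alpha}),
\end{equation}
where $C_2^\sharp=C_2^\sharp(d,\alpha)$ is the absolutely convergent integral
\begin{equation}\label{C2}
C_2^\sharp=\int_0^\infty\big(q_H^\sharp(1,se_d,se_d)-C_1\big)\,ds .
\end{equation}
If $\alpha=1$, then as $t\to0$,
\begin{equation}\label{main2}
t^{d}Z_D^\sharp(t)=C_1|D|+\frac{C_1}{\pi}\,\cH(\partial D)\,t\log\frac1t+o\Big(t\log\frac1t\Big).
\end{equation}
\end{theorem}

Formula \eqref{main1} can be strengthened to a statement about sums of eigenvalues. Put
\[
L=\frac1{(2\pi)^d}\int_{\Rd}(1-|\xi|^\alpha)_+\,d\xi=\frac{C_1}{\Gamma(2+d/\alpha)} .
\]

\begin{theorem}\label{sums}
Let $D$ and $\sharp$ be as above and let $1<\alpha<2$. As $\lambda\to\infty$,
\[
\sum_j(\lambda-\lambda_j^\sharp)_+=L|D|\,\lambda^{1+\frac d\alpha}
+\frac{C_2^\sharp\,\cH(\partial D)}{\Gamma(2+\frac{d-1}\alpha)}\,\lambda^{1+\frac{d-1}\alpha}
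+o\big(\lambda^{1+\frac{d-1}\alpha}\big).
\]
\end{theorem}

The analogy with the Laplacian suggests that $C_2^{\rf}$ is positive and $C_2^{\cen}$ is negative. Only the first of these is true for all $\alpha$.

\begin{theorem}\label{sign}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] For $1<\alpha<2$,
\[
C_2^{\rf}\ge\frac12\int_{\Rd}|h_d|\,\big(p_1(0)-p_1(h)\big)\,\nu(h)\,dh>0 .
\]
\item[(b)] The function $\alpha\mapsto C_2^{\cen}$ is continuous on $(1,2)$, and
\[
\lim_{\alpha\downarrow1}(\alpha-1)C_2^{\cen}=\frac{\Gamma(\frac{d+1}2)}{\pi^{(d+3)/2}},
\qquad
\lim_{\alpha\uparrow2}C_2^{\cen}=-\frac1{4(4\pi)^{(d-1)/2}} .
\]
In particular $C_2^{\cen}=0$ for some $\alpha\in(1,2)$ that depends only on $d$.
\end{enumerate}
\end{theorem}

The eigenvalues of the killed process satisfy Berezin's inequality
\[
\sum_j(\lambda-\lambda_j)_+\le L|D|\lambda^{1+d/\alpha}
\]
for all $\lambda>0$; see \cite{L}. Theorems \ref{sums} and \ref{sign} describe what happens for the censored process. If $\alpha>1$ is close to $1$, the inequality is false for all large $\lambda$ on every bounded Lipschitz domain. If $\alpha$ is close to $2$, it is true for all large $\lambda$ on every such domain.

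As in \cite{B,BKS}, we compare $D$ with a half-space near almost every boundary point. In place of domain monotonicity we use convergence of forms in the sense of Mosco \cite{M}. The interior is controlled by a perturbation formula whose only input is an on-diagonal bound. For Theorem \ref{sums} we add a localization argument of the kind used in \cite{FG,FL}.

We have no closed formula for $C_2^\sharp$, and we do not prove that the zero in Theorem \ref{sign}(b) is unique. It would be interesting to decide this, and to locate the zero as $d\to\infty$.

\section{Preliminaries}

From now on $1\le\alpha<2$. We often omit $\sharp$. The letter $c$ denotes constants that depend only on $d$; in particular they are uniform in $\alpha$. We write $\delta_D(x)=\dist(x,D^c)$ and $\cE=\cE_{\Rd}$. Functions on $D$ are extended by zero. The rate of the suppressed jumps is
\[
\kappa_D(x)=\int_{D^c}\nu(x-y)\,dy,\qquad x\in D .
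\]
For a function $u$ that vanishes outside $D$,
\begin{equation}\label{split}
\cE_D(u)+\int_D\kappa_D|u|^2=\cE(u)=\frac1{(2\pi)^d}\int_{\Rd}|\xi|^\alpha|\hat u(\xi)|^2\,d\xi .
\end{equation}
Since $\nu(x)\le c(2-\alpha)|x|^{-d-\alpha}$, we have
\begin{equation}\label{kappa}
\kappa_D\le c\,\delta_D^{-\alpha},\qquad|\nabla\kappa_D|\le c\,\delta_D^{-\alpha-1},
\end{equation}
and, for every $\rho>0$,
\begin{equation}\label{interp}
\|\Delta^{\alpha/2}w\|_\infty\le c\big(\rho^{-\alpha}\|w\|_\infty+\rho^{2-\alpha}\|\nabla^2w\|_\infty\big).
\end{equation}
In the half-space,
\begin{equation}\label{kH}
\kappa_H(x)=k_\alpha x_d^{-\alpha},\qquad k_\alpha=\pi^{-1}\Gamma(\alpha)\sin(\pi\alpha/2).
\end{equation}

The free kernel satisfies
\begin{equation}\label{pbounds}
\begin{aligned}
|\nabla^jp_\tau(h)|&\le c\big(\tau^{-(d+j)/\alpha}\wedge\tau|h|^{-d-\alpha-j}\big),&&0\le j\le3,\\
|\nabla^j\partial_\tau p_\tau(h)|&\le c\,|h|^{-d-\alpha-j},&&0\le j\le1.
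\end{aligned}
\end{equation}
These bounds are classical. We indicate why they are uniform in $\alpha$. The bound $\tau^{-(d+j)/\alpha}$ comes from Fourier inversion. The inequality $1-e^{-|\xi|^\alpha}\le|\xi|^\alpha$ gives $\int_{|h|>\rho}p_1\le c\rho^{-\alpha}$. Since $p_1$ is radially decreasing, $p_1(h)\le c|h|^{-d-\alpha}$ follows. For spatial derivatives use $\nabla p_1^{(d)}(h)=-2\pi h\,p_1^{(d+2)}(h,0,0)$, where the superscript is the dimension \cite[proof of Lemma 2.2]{BKS}. For the time derivative use $\alpha\tau\,\partial_\tau p_\tau=-d\,p_\tau-h\cdot\nabla p_\tau$.

We need two Hardy inequalities, both for $1<\alpha<2$. Dyda \cite{D} proved that on a bounded Lipschitz domain
\begin{equation}\label{hardyD}
\int_D|u|^2\delta_D^{-\alpha}\le C(D,\alpha)\,\cE_D(u),\qquad u\in C_c^\infty(D).
\end{equation}
The same constant works for all translates and dilates of $D$. Bogdan and Dyda \cite{BD} proved that
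\begin{equation}\label{hardyH}
h_\alpha\int_H|u|^2x_d^{-\alpha}\le\cE(u),\quad u\in C_c^\infty(H),\qquad\text{where }\ h_\alpha=\frac1\pi\Gamma\Big(\frac{1+\alpha}2\Big)^2>k_\alpha .
\end{equation}
By \eqref{split} and \eqref{kH}, this gives $\cE_H\ge(1-k_\alpha/h_\alpha)\,\cE$ on $C_c^\infty(H)$. All these inequalities extend to $\cF^{\cen}$ by closure.

The semigroups $T_t$ are symmetric and sub-Markovian, so they are contractions on $L^1$ and $L^\infty$.

\begin{definition}
An open set $D$ is \emph{$K$-regular} if $\|T_tf\|_\infty\le Kt^{-d/\alpha}\|f\|_1$ for all $0<t\le1$, all $f\in L^1(D)$ and both choices of $\sharp$.
\end{definition}

The scaling of the form gives
\begin{equation}\label{scale}
q_D(r^\alpha t,x,y)=r^{-d}q_{D/r}(t,x/r,y/r),\qquad\kappa_{D/r}(x/r)=r^\alpha\kappa_D(x).
\end{equation}
Hence, if $D$ is $K$-regular, so is $(D-z)/r$ for all $z\in\Rd$ and $0<r\le1$.

\begin{lemma}\label{regular}
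A bounded Lipschitz domain $D$ is $K$-regular with $K=K(D,\alpha)$. The half-space is $K$-regular with $K=K(d)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{CKSt}, a Nash inequality
\[
\|u\|_2^{2+2\alpha/d}\le A\big(\cE_D(u)+\|u\|_2^2\big)\|u\|_1^{2\alpha/d},\qquad u\in\cF^{\rf}(D),
\]
implies $K$-regularity, with $K$ depending only on $A$ and $d$. On a bounded Lipschitz domain the Nash inequality follows from H\"older's inequality and the Sobolev embedding $\cF^{\rf}(D)\subset L^{2d/(d-\alpha)}(D)$ \cite[Theorems 5.4 and 6.7]{DPV}.

On $H$, let $\tilde u$ be the even extension of $u$. Reflecting one of two points of $H$ increases their distance, so
\begin{equation}\label{even}
\cE(\tilde u)\le4\,\cE_H(u).
\end{equation}
Plancherel's theorem gives $\|\tilde u\|_2^2\le\rho^{-\alpha}\cE(\tilde u)+c\rho^d\|\tilde u\|_1^2$ for every $\rho>0$. Optimizing in $\rho$ gives the Nash inequality with $A=A(d)$.
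\end{proof}

We next compare $T_t$ with the free semigroup inside a ball $B(a,\delta)\subset D$. Choose a smooth $\chi$ with $0\le\chi\le1$ that equals $1$ on $B(a,\delta/2)$, is supported in $B(a,3\delta/4)$, and satisfies $|\nabla^j\chi|\le c\delta^{-j}$ for $j\le2$. For $z\in B(a,\delta/4)$ and $\tau>0$ put $p_{\tau,z}=p_\tau(\cdot-z)$ and
\[
g_{\tau,z}=\kappa_D\,\chi\,p_{\tau,z},\qquad
R_{\tau,z}=\Delta^{\alpha/2}(\chi p_{\tau,z})-\chi\,\Delta^{\alpha/2}p_{\tau,z}.
\]
By \eqref{kappa} and \eqref{pbounds},
\begin{equation}\label{gbounds}
\|g_{\tau,z}\|_1\le c\delta^{-\alpha},\qquad\|g_{\tau,z}\|_\infty\le c\delta^{-\alpha}\tau^{-d/\alpha}.
\end{equation}
We may also write $R_{\tau,z}=(1-\chi)\partial_\tau p_{\tau,z}-\Delta^{\alpha/2}((1-\chi)p_{\tau,z})$. The support of $1-\chi$ is at distance at least $\delta/4$ from $z$. So \eqref{pbounds} and \eqref{interp} with $\rho=\delta$ give
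\begin{equation}\label{Rbounds}
\|R_{\tau,z}\|_\infty+\delta\|\nabla_zR_{\tau,z}\|_\infty\le c\,\delta^{-d-\alpha}(1+\tau\delta^{-\alpha}).
\end{equation}

\begin{lemma}\label{duhamel}
Let $D$ be $K$-regular, $0<t\le1$ and $f\in L^1(D)\cap L^2(D)$. Then $T_tf$ has a continuous version in $D$, and for $z\in B(a,\delta/4)$,
\begin{equation}\label{rep}
T_tf(z)=\langle f,\chi p_{t,z}\rangle+\int_0^t\big\langle T_sf,\;g_{t-s,z}+R_{t-s,z}\big\rangle\,ds .
\end{equation}
The operator $T_t$ has a symmetric kernel such that, for $z,z'\in B(a,\delta/4)$ and $y\in D$,
\begin{equation}\label{holder}
|q_D(t,z,y)-q_D(t,z',y)|\le C(d,K,\delta,t)\,|z-z'|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(D)$ and $u\in\cF^\sharp(D)$. Restrict the double integral defining $\cE_D(u,\varphi)$ to $|x-y|>\varepsilon$, use symmetry, and let $\varepsilon\to0$. This gives
\[
\cE_D(u,\varphi)=-\langle u,\Delta^{\alpha/2}\varphi+\kappa_D\varphi\rangle .
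\]
Taking $\varphi=\chi p_{t+\varepsilon-s,z}$, we obtain
\[
\frac d{ds}\langle T_sf,\chi p_{t+\varepsilon-s,z}\rangle=\langle T_sf,\,g_{t+\varepsilon-s,z}+R_{t+\varepsilon-s,z}\rangle,\qquad0<s<t.
\]
The right side is bounded uniformly in $s$ and $\varepsilon\le1$. For the term with $R$ this follows from \eqref{Rbounds}. For the term with $g$, use \eqref{gbounds} together with $\|T_sf\|_1\le\|f\|_1$ when $s\le t/2$, and with $K$-regularity when $s\ge t/2$. Integrating in $s$ and letting $\varepsilon\to0$ proves \eqref{rep} for almost every $z$.

Now consider how the right side of \eqref{rep} depends on $z$. The first term, the term with $R$, and the part $s\le t/2$ of the term with $g$ are Lipschitz in $z$ with constant $C\|f\|_1$. For the remaining part, \eqref{pbounds} gives
\[
\|p_{\tau,z}-p_{\tau,z'}\|_1\le c\big(1\wedge|z-z'|\tau^{-1/\alpha}\big)\le c\,|z-z'|^{1/2}\tau^{-1/2},\qquad\tau\le1,
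\]
which is integrable in $\tau$. So $T_tf$ has a continuous version, and
\[
|T_tf(z)-T_tf(z')|\le C\|f\|_1|z-z'|^{1/2}.
\]

By duality, $T_tf(z)=\langle f,k_{t,z}\rangle$, where $0\le k_{t,z}\le Kt^{-d/\alpha}$, $\|k_{t,z}\|_1\le1$ and $\|k_{t,z}-k_{t,z'}\|_\infty\le C|z-z'|^{1/2}$. The kernel $q_D(t,z,y)=\langle k_{t/2,z},k_{t/2,y}\rangle$ has the required properties.
\end{proof}

The semigroup property extends the kernel to all $t>0$. If $D$ is also bounded, the last formula and Parseval's identity show that $q_D(t,x,x)=\sum_je^{-t\lambda_j}u_j(x)^2$ at every $x\in D$. Here $u_j$ are real orthonormal eigenfunctions, which are continuous by the lemma.

\begin{lemma}\label{interior}
Let $D$ be $K$-regular and let $\delta=\delta_D(x)\ge1$. Then
\[
\big|q_D(1,x,x)-C_1-C_1\kappa_D(x)\big|\le C\,\delta^{-1-\alpha},\qquad C=C(d,K).
\]
\end{lemma}

\begin{proof}
Take $a=z=x$, and abbreviate $g_{\tau,x}$ and $R_{\tau,x}$ to $g_\tau$ and $R_\tau$. By \eqref{gbounds} and $K$-regularity, $\|T_sg_{1-s}\|_\infty\le C\delta^{-\alpha}$ for $0<s<1$. Apply \eqref{rep} with $t=1$, move $T_s$ onto $g_{1-s}$, and let $f$ run through an approximate identity at $x$. With \eqref{Rbounds} this gives
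\begin{equation}\label{first}
q_D(1,x,x)=C_1+\int_0^1T_sg_{1-s}(x)\,ds+O(\delta^{-d-\alpha}).
\end{equation}
Apply \eqref{rep} again, now with $f=g_{1-s}$ and $t=s$:
\begin{equation}\label{second}
T_sg_{1-s}(x)=\int\kappa_D\chi^2\,p_{s,x}\,p_{1-s,x}
+\int_0^s\big\langle T_\sigma g_{1-s},\,g_{s-\sigma}+R_{s-\sigma}\big\rangle\,d\sigma .
\end{equation}

One of the three times $1-s$, $\sigma$, $s-\sigma$ is at least $1/3$. Use the $L^\infty$ bound in \eqref{gbounds} if it is the first or the third, and $K$-regularity if it is the second. In each case $\langle T_\sigma g_{1-s},g_{s-\sigma}\rangle\le C\delta^{-2\alpha}$. The term with $R$ is $O(\delta^{-d-2\alpha})$.

For the first integral in \eqref{second}, note that \eqref{kappa} gives
\[
|(\kappa_D\chi^2)(y)-\kappa_D(x)|\le c\,\delta^{-1-\alpha}|y-x|,\qquad y\in\Rd.
\]
We have $\int p_sp_{1-s}=C_1$. We also have $\int|h|\,p_s(h)p_{1-s}(h)\,dh\le c$, because $|h|p_\tau(h)\le c$ for $1/2\le\tau\le1$. So the first integral equals $C_1\kappa_D(x)+O(\delta^{-1-\alpha})$. Since $2\alpha\ge1+\alpha$, the lemma follows from \eqref{first}.
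\end{proof}

We end this section with the geometry. Let $D$ be a bounded Lipschitz domain. Then
\begin{equation}\label{strip}
|\{x\in D:\delta_D(x)<s\}|\le C(D)\,s,\qquad s>0 .
\end{equation}
Call $z\in\partial D$ a \emph{flat point} if a Lipschitz function whose graph represents $\partial D$ near $z$ is differentiable at the corresponding point. By Rademacher's theorem, $\cH$-almost every boundary point is flat. Let $n(z)$ be the inner unit normal at a flat point, and put
\[
D_{z,r}=(D-z)/r,\qquad H_z=\{y:y\cdot n(z)>0\}.
\]
As $r\to0$, we have $\one_{D_{z,r}}\to\one_{H_z}$ off $\partial H_z$, and $\delta_{D_{z,r}}\to\delta_{H_z}$ locally uniformly.

The next proposition plays the role of \cite[Proposition 1.1]{B}. It allows integrands that are not functions of the distance alone.

\begin{proposition}\label{layer}
Let $F_r$, $0<r\le1$, be measurable functions on a bounded Lipschitz domain $D$. Suppose that $|F_r(x)|\le G(\delta_D(x)/r)$, where $G$ is nonincreasing and integrable on $(0,\infty)$. Suppose also that there are a function $f$ and a finite set $N$ such that
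\[
\lim_{r\to0}F_r(z+ry)=f(y\cdot n(z))
\]
whenever $z$ is flat and $y\cdot n(z)\in(0,\infty)\setminus N$. Then
\[
\lim_{r\to0}\frac1r\int_DF_r(x)\,dx=\cH(\partial D)\int_0^\infty f(s)\,ds .
\]
\end{proposition}

\begin{proof}
Since $sG(s)\to0$ as $s\to\infty$, compact subsets of $D$ contribute nothing to the limit. By a partition of unity it is therefore enough to treat $\theta F_r$, where $\theta$ is continuous with small support and $D$ coincides near that support with $\{x_d>\phi(x')\}$, for a Lipschitz function $\phi$.

Put $z(x')=(x',\phi(x'))$ and substitute $x=z(x')+rse_d$:
\[
\frac1r\int_D\theta F_r=\int_{\mathbb{R}^{d-1}}\int_0^\infty(\theta F_r)\big(z(x')+rse_d\big)\,ds\,dx' .
\]
On the support of $\theta$ we have $\delta_D(x)\ge\eta rs$ for some $\eta>0$. So the integrand is dominated by a multiple of $G(\eta s)$, and $x'$ ranges over a bounded set. At a flat point, $e_d\cdot n=(1+|\nabla\phi|^2)^{-1/2}$. By dominated convergence the limit is
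\[
\int\theta(z(x'))\sqrt{1+|\nabla\phi(x')|^2}\,dx'\int_0^\infty f=\int_{\partial D}\theta\,d\cH\int_0^\infty f .\qedhere
\]
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=t^{1/\alpha}\le1$ and
\[
F_r(x)=q_{D/r}(1,x/r,x/r)-C_1,\qquad x\in D .
\]
By \eqref{scale},
\begin{equation}\label{reduce}
t^{d/\alpha}Z_D(t)-C_1|D|=\int_DF_r(x)\,dx .
\end{equation}
All the sets $D/r$ are $K$-regular with the same $K$. Use Lemma \ref{interior} where $\delta_D\ge r$, and the bound $0\le q_{D/r}(1,\cdot,\cdot)\le K$ elsewhere. This gives
\begin{equation}\label{Fr}
F_r=C_1r^\alpha\kappa_D\one_{\{\delta_D\ge r\}}+O\big(1\wedge(\delta_D/r)^{-1-\alpha}\big).
\end{equation}

Suppose first that $\alpha=1$. By \eqref{strip}, the error term in \eqref{Fr} has integral $O(r)$. To integrate the main term, apply Proposition \ref{layer} to the functions $r\kappa_D\one_{\{r\le\delta_D<2r\}}$. At a flat point $z$ and for $y\in H_z$, dominated convergence and \eqref{kH} give
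\[
r\kappa_D(z+ry)=\kappa_{D_{z,r}}(y)\to\frac1{\pi\,y\cdot n(z)} .
\]
So the proposition applies with $f(s)=(\pi s)^{-1}\one_{(1,2)}(s)$ and $N=\{1,2\}$. It yields
\[
\lim_{r\to0}\int_{\{r\le\delta_D<2r\}}\kappa_D=\frac{\log2}\pi\,\cH(\partial D).
\]
Summing over dyadic layers,
\[
\int_{\{\delta_D\ge r\}}\kappa_D=\Big(\frac1\pi\cH(\partial D)+o(1)\Big)\log\frac1r .
\]
Together with \eqref{reduce} and \eqref{Fr}, this proves \eqref{main2}.

Now let $1<\alpha<2$. By \eqref{Fr} and \eqref{kappa}, we have $|F_r|\le G(\delta_D/r)$ with $G(s)=C(1\wedge s^{-\alpha})$, and $G$ is integrable. The same bound in $H$ shows that \eqref{C2} converges absolutely. The pointwise limit of $F_r$ is given by part (i) of the next proposition. Part (ii) is needed for Theorem \ref{sign}. There, for $\alpha=2$, the symbol $q_H^{\cen}$ means the Dirichlet heat kernel of $\Delta$ in $H$.

\begin{proposition}\label{stability}
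\begin{enumerate}
\item[(i)] Let $1<\alpha<2$, and let $z$ be a flat point of a bounded Lipschitz domain $D$. Then for all $t>0$, all $y\in H_z$ and both choices of $\sharp$,
\[
\lim_{r\to0}q^\sharp_{D_{z,r}}(t,y,y)=q^\sharp_{H_z}(t,y,y).
\]
\item[(ii)] For each $y\in H$, the function $\alpha\mapsto q_H^{\cen}(1,y,y)$ is continuous on $(1,2]$.
\end{enumerate}
\end{proposition}

We postpone its proof to the end of the section. By part (i) and invariance under rigid motions,
\[
F_r(z+ry)=q_{D_{z,r}}(1,y,y)-C_1\to q_H(1,se_d,se_d)-C_1,\qquad s=y\cdot n(z).
\]
Proposition \ref{layer} and \eqref{reduce} now give \eqref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Put $r=\lambda^{-1/\alpha}\le1$ and $\Omega=D/r$. Let $\mu_j=\lambda_j/\lambda$ be the eigenvalues on $\Omega$, with real orthonormal eigenfunctions $u_j$. Define
\[
\gamma(x,y)=\sum_{\mu_j<1}u_j(x)u_j(y),\qquad m(x)=\sum_j(1-\mu_j)_+u_j(x)^2,\qquad S=\int_\Omega m .
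\]
Thus $S=\sum_j(1-\mu_j)_+$. By $K$-regularity and the Cauchy--Schwarz inequality, $|\gamma|\le eK$ and $0\le m\le eK$. Write $Q(u)=\|u\|_2^2-\cE_\Omega(u)$. In this proof, constants depend only on $D$ and $\alpha$.

\medskip
\noindent\emph{Localization.}
Fix a smooth $\Theta:[0,\infty)\to[0,\pi/2]$ that vanishes on $[0,1]$ and equals $\pi/2$ on $[2,\infty)$. For $R\ge1$ define, on $\Rd$,
\[
\varphi=\cos\Theta(\delta_\Omega/R),\qquad\psi=\sin\Theta(\delta_\Omega/R),
\]
and put $E=R^{1-\alpha}r^{1-d}$. Let $\eta$ be $\varphi$ or $\psi$. If $\eta(x+h)\ne\eta(x)$, then one of the two points lies in $\Omega$ within distance $2R+|h|$ of the boundary. By \eqref{strip}, and because $\alpha>1$,
\begin{equation}\label{locerr}
\iint(\eta(x)-\eta(y))^2\nu(x-y)\,dx\,dy\le Cr^{1-d}\int(R+|h|)\Big(1\wedge\frac{|h|^2}{R^2}\Big)\nu(h)\,dh\le CE .
\end{equation}
Multiplication by $\eta$ preserves $\cF^\sharp(\Omega)$. For real $u$, expanding the square gives the standard localization identity (compare \cite{LY})
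\[
\cE_\Omega(\eta u)=\cE_\Omega(u,\eta^2u)+\frac12\int_\Omega\int_\Omega u(x)u(y)(\eta(x)-\eta(y))^2\nu(x-y)\,dx\,dy .
\]
Sum it over the eigenfunctions with $\mu_j<1$. Since $\gamma$ is bounded, \eqref{locerr} gives
\begin{equation}\label{ims}
\sum_{\mu_j<1}Q(\eta u_j)=\int_\Omega\eta^2m+O(E).
\end{equation}

\medskip
\noindent\emph{Upper bound.}
By Bessel's inequality, $\sum_j|\widehat{\psi u_j}(\xi)|^2\le\int\psi^2$ for every $\xi$. So \eqref{split} gives
\[
\sum_{\mu_j<1}Q(\psi u_j)\le L\int\psi^2+\int_\Omega\kappa_\Omega(x)\psi(x)^2\gamma(x,x)\,dx .
\]
The last integral is at most $C\int_{\{\delta_\Omega>R\}}\delta_\Omega^{-\alpha}\le CE$, by \eqref{kappa} and \eqref{strip}. Using \eqref{ims} and $\varphi^2+\psi^2=1$, we get
\begin{equation}\label{up}
S\le\int_\Omega\varphi^2m+L\int\psi^2+CE .
\end{equation}

\medskip
\noindent\emph{Lower bound.}
Let $e_\xi(x)=e^{i\xi\cdot x}$, and let $\gamma_0$ be the Fourier multiplier with symbol $\one_{\{|\xi|<1\}}$. Regard $\gamma$ as a projection. Then the trace class operator $W=\varphi\gamma\varphi+\psi\gamma_0\psi$ on $L^2(\Omega)$ satisfies $0\le W\le1$. Each $\psi e_\xi$ is Lipschitz with compact support in $\Omega$, so it belongs to $\cF^{\cen}(\Omega)$. Therefore
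\[
S\ge\sum_j(1-\mu_j)\langle Wu_j,u_j\rangle=\sum_{\mu_j<1}Q(\varphi u_j)+\frac1{(2\pi)^d}\int_{|\xi|<1}Q(\psi e_\xi)\,d\xi .
\]
Moreover,
\[
\cE_\Omega(\psi e_\xi)\le\cE(\psi e_\xi)=|\xi|^\alpha\int\psi^2+\frac12\iint\cos(\xi\cdot(x-y))\,(\psi(x)-\psi(y))^2\nu(x-y)\,dx\,dy .
\]
By \eqref{locerr} and \eqref{ims}, it follows that $S\ge\int_\Omega\varphi^2m+L\int\psi^2-CE$. Combining this with \eqref{up},
\begin{equation}\label{twosided}
\Big|\,r^{d-1}\big(S-L|\Omega|\big)-r^{d-1}\int_\Omega\varphi^2(m-L)\Big|\le CR^{1-\alpha}.
\end{equation}

\medskip
\noindent\emph{The boundary layer.}
Fix $R$, a flat point $z$ and $y\in H_z$. Consider the measure on $[0,\infty)$ that puts mass $u_j(y+z/r)^2$ at $\mu_j$ for each $j$. Its Laplace transform at $t$ is $q_{D_{z,r}}(t,y,y)$. By Proposition \ref{stability}(i) and the continuity theorem for Laplace transforms, these measures converge vaguely on $[0,\infty)$ as $r\to0$. The limit depends only on $y\cdot n(z)$. Hence $m(y+z/r)$ converges to a function of $y\cdot n(z)$.

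So Proposition \ref{layer} applies to $F_r(x)=(\varphi^2(m-L))(x/r)$, with $G$ a multiple of $\one_{(0,2R]}$. It shows that the second term inside the absolute value in \eqref{twosided} has a finite limit as $r\to0$. Since $R$ is arbitrary and $\alpha>1$, the quantity $r^{d-1}(S-L|\Omega|)$ has a finite limit $\ell$ as well. In other words,
\[
\sum_j(\lambda-\lambda_j)_+=L|D|\lambda^{1+d/\alpha}+(\ell+o(1))\,\lambda^{1+(d-1)/\alpha}.
\]
Finally, $Z_D(t)=t^2\int_0^\infty e^{-t\lambda}\sum_j(\lambda-\lambda_j)_+\,d\lambda$. Comparison with \eqref{main1} gives $\ell\,\Gamma(2+\frac{d-1}\alpha)=C_2^\sharp\,\cH(\partial D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
(a) We test with plane waves, as Kr\"oger \cite{K} did for the Neumann Laplacian. Let $D$ be the unit cube. Then $e_\xi\in\cF^{\rf}(D)$ has norm one, and
\[
\cE_D(e_\xi)=|\xi|^\alpha-b(\xi),\qquad b(\xi)=\int_{\Rd}(1-\cos\xi\cdot h)\,|D\setminus(D+h)|\,\nu(h)\,dh .
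\]
By Plancherel's theorem, Jensen's inequality and the bound $e^s\ge1+s$,
\[
Z^{\rf}_D(t)=\frac1{(2\pi)^d}\int\langle T_te_\xi,e_\xi\rangle\,d\xi\ge\frac1{(2\pi)^d}\int e^{-t|\xi|^\alpha}\big(1+t\,b(\xi)\big)\,d\xi .
\]
With $r=t^{1/\alpha}$, this can be rewritten as
\[
\frac{t^{d/\alpha}Z_D^{\rf}(t)-C_1}{r}\ge\int_{\Rd}\big(p_1(0)-p_1(h)\big)\,\frac{|D\setminus(D+rh)|}{r}\,\nu(h)\,dh .
\]
The left side tends to $2d\,C_2^{\rf}$ by Theorem \ref{main}. On the right, $r^{-1}|D\setminus(D+rh)|\to\sum_i|h_i|$. Fatou's lemma and symmetry prove (a).

(b) For $1<\alpha\le2$ put
\[
f_\alpha(s)=q^{\cen}_H(1,se_d,se_d)-C_1-C_1k_\alpha s^{-\alpha}\one_{\{s\ge1\}} .
\]
By Lemmas \ref{regular} and \ref{interior} and by \eqref{kH}, we have $|f_\alpha(s)|\le c(1\wedge s^{-2})$ uniformly in $\alpha\in(1,2)$. Also
\[
C_2^{\cen}=\frac{C_1k_\alpha}{\alpha-1}+\int_0^\infty f_\alpha(s)\,ds .
\]
The integral is bounded uniformly in $\alpha$. At $\alpha=1$ we have $k_1=1/\pi$ and $C_1=\Gamma(\frac{d+1}2)\pi^{-(d+1)/2}$. This gives the limit as $\alpha\downarrow1$.

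By Proposition \ref{stability}(ii) and dominated convergence, the right side is continuous on $(1,2]$. At $\alpha=2$ we have $k_2=0$, and the reflection principle gives $f_2(s)=-(4\pi)^{-d/2}e^{-s^2}$. Its integral is $-\frac14(4\pi)^{-(d-1)/2}$. The zero exists by the intermediate value theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stability}]
In (i) we may rotate so that $H_z=H$. By \eqref{scale} we may also take $t=1$. We treat the two parts together, along sequences.

In case (i), let $r_n\to0$, $D_n=D_{z,r_n}$ and $\alpha_n=\alpha$. In case (ii), let $D_n=H$ and $\sharp=\cen$, and let $\alpha_n\in(1,2)$ converge to $\alpha\in(1,2]$. Write $(\cE_n,\cF_n)$ for the form of order $\alpha_n$ on $D_n$, and $(\cE_\infty,\cF_\infty)$ for the form of order $\alpha$ on $H$. When $\alpha=2$, the latter is the Dirichlet integral on $W^{1,2}_0(H)$. We verify Mosco's two conditions.
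\begin{enumerate}
\item[(M1)] Suppose that $u_n\in\cF_n$, that $\sup_n\cE_n(u_n)<\infty$, and that $u_n\to u$ weakly in $L^2(\Rd)$. Then $u\in\cF_\infty$ and $\cE_\infty(u)\le\liminf\cE_n(u_n)$.
\item[(M2)] For every $v$ in a dense subset of $\cF_\infty$ there are $v_n\in\cF_n$ such that $v_n\to v$ in $L^2(\Rd)$ and $\cE_n(v_n)\to\cE_\infty(v)$.
\end{enumerate}
We use the following observation twice.
\begin{equation}\label{member}
\text{If }u\in L^2(\Rd)\text{ vanishes off }H\text{ and }\cE(u)<\infty,\text{ then }u\in\cF^{\cen}(H).
\end{equation}
To see this, translate $u$ in the direction $e_d$, cut it off at infinity and mollify. The same argument works for $\alpha=2$.

\medskip
\noindent\emph{Case} (i).
Since $\one_{D_n}\to\one_H$ almost everywhere, the limit $u$ in (M1) vanishes off $H$. Any compact set $B\subset H$ lies in $D_n$ for large $n$. The functional $\cE_B$ is convex and, by Fatou's lemma, lower semicontinuous on $L^2$. It is therefore weakly lower semicontinuous, and $\cE_B(u)\le\liminf\cE_n(u_n)$. Letting $B$ increase to $H$ proves (M1) for the reflected form.

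For the censored form, \eqref{hardyD} bounds $\int_{D_n}|u_n|^2\delta_{D_n}^{-\alpha}$ uniformly in $n$. Since $\delta_{D_n}\to x_d$ uniformly on $B$, it follows that $\int_H|u|^2x_d^{-\alpha}<\infty$. By \eqref{split} and \eqref{kH}, $\cE(u)<\infty$. So $u\in\cF^{\cen}(H)$ by \eqref{member}.

For (M2) in the censored case, take $v\in C_c^\infty(H)$ and $v_n=v$ for large $n$. In the reflected case take $v_n=\tilde v\one_{D_n}$, where $\tilde v$ is the even extension of $v$. Both limits then follow from \eqref{even} and dominated convergence.

\medskip
\noindent\emph{Case} (ii).
Condition (M2) holds with $v_n=v\in C_c^\infty(H)$, by \eqref{split} and \eqref{kH}. For (M1), inequality \eqref{hardyH} gives
\begin{equation}\label{coercive}
\cE_n(u_n)\ge\Big(1-\frac{k_{\alpha_n}}{h_{\alpha_n}}\Big)\frac1{(2\pi)^d}\int|\xi|^{\alpha_n}|\hat u_n|^2\,d\xi .
\end{equation}
The factor in parentheses tends to $1-k_\alpha/h_\alpha>0$. Restrict the integral to a ball, use weak convergence, and then let the ball grow. This shows that $\cE(u)<\infty$ at order $\alpha$, so $u\in\cF_\infty$ by \eqref{member}.

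If $\alpha=2$, the factor tends to $1$, and \eqref{coercive} also gives the inequality in (M1). If $\alpha<2$, the L\'evy densities converge uniformly on $\{\varepsilon\le|x-y|\le1/\varepsilon\}$. Apply weak lower semicontinuity to the double integral restricted to this set, and let $\varepsilon\to0$.

\medskip
\noindent\emph{Convergence of the kernels.}
For real $f\in L^2(\Rd)$, let $G_nf$ be the minimizer over $\cF_n$ of
\[
J_n(u)=\cE_n(u)+\|u\|_2^2-2\langle f,u\rangle,\qquad n\le\infty .
\]
Thus $G_n$ is the $1$-resolvent, extended by zero, and $0\le G_n\le1$. Since $J_n(G_nf)\le0$, the functions $u_n=G_nf$ are bounded in norm and in energy. Let $u$ be the weak limit of a subsequence. By (M1) and (M2),
\[
J_\infty(u)\le\liminf J_n(u_n)\le\limsup J_n(u_n)\le\min J_\infty .
\]
Hence $u=G_\infty f$ and $J_n(u_n)\to J_\infty(u)$. The energy and the norm are separately lower semicontinuous, so $\|u_n\|_2\to\|u\|_2$. It follows that $G_n\to G_\infty$ strongly.

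The semigroup at time $1$ equals $\Phi(G_n)$, where $\Phi(s)=e^{1-1/s}$ and $\Phi(0)=0$. Since $\Phi$ is continuous on $[0,1]$, these operators converge strongly too. So for every small ball $B$ centered at $y$, the averages of the kernels over $B\times B$ converge to the average of the limiting kernel.

The sets $D_n$ are $K$-regular with a common $K$, and for large $n$ they contain a fixed ball about $y$. By \eqref{holder} and symmetry, the kernels are equicontinuous at $(y,y)$. The limiting kernel is continuous there. Shrinking $B$ gives convergence at $(y,y)$, which proves both parts.
\end{proof}

\end{document}
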